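\documentclass[pra,aps,a4paper,twocolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}
\title{Measuring the ground-state population of a spin-1 Bose-Einstein
condensate with the center of a cavity transmission line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the probability of finding a spin-1 Bose-Einstein
condensate in its antiferromagnetic quantum ground state can be measured
from the center of a cavity transmission line alone. The condensate is
given a quadratic Zeeman kick and evolves under its own collisions
before the cavity is probed. An exact sum rule, valid for every spin
state and every atom number $N$, converts the mean displacement of the
line into the population of each total-spin level. For the singlet, an
error $\epsilon$ takes at most $38[1+8(\kappa/NU)^2]/\epsilon^2$ runs
with five detected photons each, where $\kappa$ is the cavity damping
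rate and $U$ the cavity shift per atom. The line may therefore be as wide
as the shift due to the whole condensate. We also prove that the light
dose has the optimal scaling with $N$, and that at this dose a dispersive
probe unaided by collisions needs at least of order $N^2$ independent
runs.
\end{abstract}

\maketitle

A spin-1 Bose-Einstein condensate (BEC) of $N$ atoms sharing one spatial
mode is one of the few interacting systems whose spectrum is known
completely \cite{law,koashi,ho}. Its levels are labeled by the total spin
$S$. For ferromagnetic (FM) collisions the lowest level is the multiplet
$S=N$. For antiferromagnetic (AFM) collisions and even $N$ it is the
singlet $S=0$, an entangled state with no mean-field counterpart. The
singlet is hard to recognize. It has the same one-body density matrix as
the isotropic mixture of $S=2$ states, and the magnetizations of the two
differ by at most two units. Yet one has to tell such levels apart in
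order to know how often the ground state has really been reached.

Zhang \textit{et al}.~\cite{zhang} proposed to examine the ground state
with the transmission spectrum of a cavity. The mean magnetization
displaces the line, which is visible if $NU\gg\kappa$. Here $U$ is the
cavity shift per atom and $\kappa$ the damping rate. The quantum
information lies in the line shape, which requires $\sqrt{N}U\gg\kappa$.
This separates the ideal FM and AFM states, but does not resolve the
levels next to the singlet. Faraday probes likewise give spin variances
\cite{eckert,behbood}. The methods known to us that reach individual
levels resolve single quanta of spin. Evrard
\textit{et al}.~\cite{evrard} reconstructed the level populations of
about $100$ atoms by counting them to within about one atom. Masson and
Parkins \cite{masson} proposed to convert $S$ into a number of emitted
photons. A dispersive cavity probe can also resolve single spins
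\cite{vuletic}, but on an open transition this calls for a single-atom
cooperativity of order $N$ \cite{chen}.

In this paper we obtain the ground-state population of an arbitrary state
from the displacement of the line alone. The condition $NU\gtrsim\kappa$
suffices, and neither the number of runs nor the number of photons grows
with $N$. We use the fact that an AFM condensate behaves as a quantum
rotor \cite{barnett}, which can be coupled to a cavity \cite{jing}. A
kicked rotor rings at frequencies that label its levels, as is familiar
from molecular alignment and rotational tomography
\cite{stapelfeldt,mouritzen}. Interactions have also been used to protect
phase measurements against detection noise \cite{davis,frowis}, and
response functions to measure the entanglement of thermal states
\cite{hauke}. What we add is an exact inversion of the response of the
condensate, a proof that its noise is bounded uniformly in the state and
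in $N$, and lower bounds for all competing dispersive schemes.

We take the system of Ref.~\cite{zhang}, a condensate in the single mode
approximation (SMA) coupled to a $\sigma_+$ polarized cavity mode $a$ of
bare frequency $\omega_c$. With $\hbar=1$, the collisions and the coupling
are described by
\begin{equation}\label{model}
 H_s=W\mathbf{S}^2,\qquad
 H_{int}=U\Big(N+\frac{1}{2}\hat M\Big)a^\dagger a .
\end{equation}
Here $\hat N_m=c_m^\dagger c_m$ counts the atoms in the Zeeman state
$m=0,\pm1$, and $\hat M=S_z=\hat N_{+1}-\hat N_{-1}$. We take $N\ge2$ and
$U,W>0$ \cite{sign}. Each of the spins $S=N,N-2,\dots$ occurs exactly once
\cite{law}. The number of states with spin at most $J$ is therefore
\begin{equation}
 D_J=\frac{(J+1)(J+2)}{2},
\end{equation}
for $J$ of the parity of $N$, and the total dimension is $D=D_N$. Our aim
is to measure $p_S=\mathrm{Tr}(\rho P_S)$, where $P_S$ projects on spin
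$S$ and $\rho$ is any density matrix.

Consider first how the line center is read. A pulse much shorter than
$1/\kappa$ and $1/NU$ leaves the cavity in a coherent state with
$\bar n$ photons. For a given $M$, the field then decays as
$e^{-\kappa t-i(\omega_c+UN+UM/2)t}$. The transmitted photons are thus
Poissonian in number, with a mean independent of $M$. Their frequencies
are independent and follow a Lorentzian of half-width $\kappa$. We pick
five detected photons at random and let $y$ be their median frequency,
measured from $\omega_c+UN$. Runs with fewer than five counts are
discarded, which introduces no bias. If we write
$y=UM/2+\kappa\tan\theta$, the angle $\theta$ has the even density
$(30/\pi)(1/4-\theta^2/\pi^2)^2$ on $|\theta|<\pi/2$. The inequality
$|\tan\theta|\le(\pi/2-|\theta|)^{-1}$ bounds the mean of $\tan^2\theta$
by $35/2\pi^2<2$. Hence, in any state,
\begin{equation}\label{readout}
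 \langle y\rangle=\frac{U}{2}\langle\hat M\rangle,\qquad
 \langle y^2\rangle\le\frac{U^2N^2}{4}+2\kappa^2 .
\end{equation}
Nothing else about the detector will be used \cite{other}.

A run consists of four steps. (i) A radio-frequency (rf) pulse turns an
axis $\mathbf n$ into the $z$ axis. We choose $\mathbf n$ at random among
the six axes through opposite vertices of an icosahedron. (ii) A pulse of
quadratic Zeeman shift applies the kick $e^{i\varphi\hat N_0}$. (iii) The
condensate evolves in the dark under $H_s$ for a time $t=\tau/2W$, with
$0\le\tau\le\pi/2$. (iv) A $\pi$ pulse exchanges the states $m=0$ and
$m=-1$, and $y$ is recorded. All pulses are taken to be short compared
with the spin-mixing time $1/NW$.

Because of the exchange, the cavity measures the value that
$\hat N_{+1}-\hat N_0=(N+\hat M-3\hat N_0)/2$ had at the end of step
(iii). Steps (ii) and (iii) conserve $\hat M$, so that
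\begin{equation}\label{response}
 \frac{\partial\langle y\rangle}{\partial\varphi}\Big|_{\varphi=0}
 =-\frac{3U}{4}\chi(\tau),\qquad
 \chi=i\,\overline{\langle[\hat N_0(t),\hat N_0]\rangle}.
\end{equation}
The bar denotes the average over $\mathbf n$. The population of the $m=0$
state along $\mathbf n$ is a quadratic form in $\mathbf n$, so the
commutator is a quartic one. The icosahedron averages such polynomials
exactly as the sphere does \cite{delsarte}. We may therefore replace
$\rho$ by its average over all rotations. By Schur's lemma this is
$\sum_S r_SP_S$, with $r_S=p_S/(2S+1)$.

The operator $\hat N_0$ is a scalar plus a rank-2 tensor, and changes $S$
by $0$ or $\pm2$. The transition $J\to J+2$ has frequency $2W(2J+3)$.
Evaluating the commutator in the eigenbasis of $H_s$, we get
\begin{equation}\label{lines}
 \chi(\tau)=2\sum_J L_J\,(r_J-r_{J+2})\sin[(2J+3)\tau],
\end{equation}
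where $J=N-2,N-4,\dots$ and
$L_J=\mathrm{Tr}(P_J\hat N_0P_{J+2}\hat N_0)$. In Appendix~\ref{app lines}
we show that the line strengths factorize as
\begin{equation}\label{strength}
 L_J=\frac{8}{15}\,\frac{D_J(D-D_J)}{2J+3}.
\end{equation}
For small $J$ they are of order $N^2$. A kick as weak as
$\varphi\sim1/N$ thus makes a macroscopic number of atoms oscillate, at
frequencies which distinguish $S=0$ from $S=2$.

Equation~(\ref{lines}) contains only differences of populations. Their
absolute values follow from the normalization $\sum_S(2S+1)r_S=1$, which
after a summation by parts reads $Dr_N+\sum_JD_J(r_J-r_{J+2})=1$. Since
$r_S=r_N+\sum_{J\ge S}(r_J-r_{J+2})$, we have
\begin{eqnarray}
 Dr_S&=&1+\sum_{J\ge S}(D-D_J)(r_J-r_{J+2})\nonumber\\
 &&-\sum_{J<S}D_J\,(r_J-r_{J+2}).\label{telescope}
\end{eqnarray}
The point is that the weights here are precisely the two factors in
Eq.~(\ref{strength}). The sines of odd multiples of $\tau$ are orthogonal
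on $[0,\pi/2]$, with squared norm $\pi/4$. Projecting
Eq.~(\ref{lines}) on them and inserting the result in
Eq.~(\ref{telescope}), we obtain the sum rule
\begin{equation}\label{sum rule}
 p_S=\frac{2S+1}{D}\left[1+\frac{15}{2\pi}\int_0^{\pi/2}
 w_S(\tau)\chi(\tau)\,d\tau\right],
\end{equation}
with the kernel
\begin{eqnarray}
 w_S(\tau)&=&\sum_{J\ge S}\Big(\frac{1}{J+1}+\frac{1}{J+2}\Big)
 \sin[(2J+3)\tau]\nonumber\\
 &&-\sum_{J<S}\frac{(2J+3)\sin[(2J+3)\tau]}{(N-J)(N+J+3)}.
 \label{kernel}
\end{eqnarray}
In both sums $J\ge0$ has the parity of $S$. We let the first sum run to
infinity, since the added terms are orthogonal to $\chi$.

For the AFM ground level, which is $S=0$ for even $N$ and $S=1$ for odd
$N$, the second sum is empty and $N$ drops out of the kernel. With the
series $\sum_{l\ge1}\sin(2l\tau)/l=\pi/2-\tau$ and
$\sum_{l\ge1}(-1)^{l+1}\cos(2l\tau)/l=\ln(2\cos\tau)$, we find
\begin{subequations}\label{closed}
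\begin{eqnarray}
 w_0&=&\Big(\frac{\pi}{2}-\tau\Big)\cos\tau+\sin\tau\ln(2\cos\tau),\\
 w_1&=&\Big(\frac{\pi}{2}-\tau\Big)\cos\tau
 -\sin\tau\,[1+\ln(2\cos\tau)].\qquad
\end{eqnarray}
\end{subequations}
As a check, the singlet has $\chi=\frac{8}{45}N(N+3)\sin3\tau$. The
bracket in Eq.~(\ref{sum rule}) then equals $1+N(N+3)/2=D$, so that
$p_0=1$.

The derivative in Eq.~(\ref{response}) does not require an infinitesimal
kick. As a function of $\varphi$, the signal $f=\langle y\rangle$ is a
trigonometric polynomial of degree at most $N$. It therefore obeys Riesz's
interpolation formula, known in quantum gradient estimation as the
triangle shift rule \cite{banchi},
\begin{equation}\label{riesz}
 f'(0)=N\sum_{k=-\infty}^{\infty}(-1)^k\nu_kf(\varphi_k),
\end{equation}
where $\varphi_k=(2k+1)\pi/2N$ and $\nu_k=4/\pi^2(2k+1)^2$. For
$f=e^{il\varphi}$ with $|l|\le N$, this is just the Fourier series of a
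triangular wave. The $\nu_k$ sum to unity, and the two kicks $\pm\pi/2N$
carry $81\%$ of the weight.

In each run we now draw $k$ with probability $\nu_k$, apply the kick
$\varphi_k$, and draw $\tau$ uniformly from $[0,\pi/2]$. To the outcome we
assign the number
\begin{equation}\label{estimator}
 Z_S=\frac{2S+1}{D}\left[1-\frac{5N}{U}(-1)^kw_S(\tau)\,y\right].
\end{equation}
By Eqs.~(\ref{response}), (\ref{sum rule}), and (\ref{riesz}), its mean is
exactly $p_S$. The same data serve all values of $S$. Let $\Sigma_S$ be the
sum of the squared coefficients in Eq.~(\ref{kernel}), so that $w_S^2$
averages to $\Sigma_S/2$. Equation~(\ref{readout}) and $N^2<2D$ then give
\begin{equation}\label{variance}
 \mathrm{Var}\,Z_S\le\frac{25}{2}(2S+1)^2\,\Sigma_S
 \left[1+\frac{8\kappa^2}{N^2U^2}\right].
\end{equation}
For the singlet, $\Sigma_0=\pi^2/6+2\ln2$. We arrive at our main result.
Whatever the state and the atom number, the average of $Z_0$ over $R$ runs
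is an unbiased estimate of the singlet population, with mean square error
\begin{equation}\label{main}
 \epsilon^2\le\frac{38}{R}\left[1+\frac{8\kappa^2}{N^2U^2}\right].
\end{equation}
For the odd-$N$ ground level, $\Sigma_1=\pi^2/6+1-2\ln2$, and $38$ is
replaced by $142$.

For a general level, the coefficients in the two sums of
Eq.~(\ref{kernel}) are at most $2/(J+1)$ and $1/(N-J)$. This gives
$\Sigma_S\le6/(S+1)+1/[2(N-S+1)]$. Any level with $S\le N/2$ is thus
measured in $O[(S+1)/\epsilon^2]$ runs when $NU\gtrsim\kappa$. The task of
Ref.~\cite{zhang} is included as well. Every FM ground state has
$|\chi|\le2L_{N-2}/(2N+1)\le4N/15$ at all times. The mean of $Z_0$ is then
$O(1/N)$, even if the value or the sign assumed for $W$ is wrong. This
holds in particular for the state $|S=N,M=0\rangle$, whose transmission
spectrum coincides with that of the singlet.

We next ask whether one could do better. The scaling $R\sim1/\epsilon^2$
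cannot be improved, because a mixture of the singlet with an orthogonal
state is a biased coin. For the light, we define the dose per run
\begin{equation}\label{dose}
 \lambda=U\int\langle(a^\dagger a)^2\rangle^{1/2}\,dt .
\end{equation}
For a laser it is essentially the ac-Stark phase acquired by each atom.
Our readout has $\lambda\le(\bar n/2+\sqrt{\bar n})U/\kappa$, which is of
order $1/N$ when the detuning is chosen so that $NU\sim\kappa$.

Now consider any scheme in which the atoms undergo instantaneous $SU(3)$
pulses, separated by waits $t_1,t_2,\dots$ under $H_s$, and are observed
only through $H_{int}$. The state of the light and its detection are
arbitrary, and feedback is allowed. Suppose that $R$ runs, each of dose at
most $\lambda$, determine $p_0$ to within $1/6$ with $90\%$ confidence for
every state. In Appendix~\ref{app bound} we prove that
\begin{equation}\label{lower}
 R\ge\frac{1}{(2G\lambda)^2}
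\end{equation}
if the runs share only classical information. If the light may be
entangled across runs, $R\ge1/2G\lambda$ still holds. Here
\begin{equation}\label{gain}
 G=\min\Big\{N,\;2\prod_j(1+24N|W|t_j)\Big\},
\end{equation}
with the product maximized over the sequences used. If all the pulses are
rotations, one may set $G=2$ however long the waits are.

Three conclusions follow. First, $G\le N$, so an $N$-independent number of
runs requires $\lambda\gtrsim1/N$. Our dose has the optimal scaling.
Second, a scheme with no waits, or with rf rotations only as in
Ref.~\cite{zhang}, needs at this dose at least of order $N^2$ independent
runs. Even with entanglement across runs it needs of order $N$. Third, a
scheme with a single wait can match ours only if $G\sim N$, which means
$t\gtrsim1/W$. Our longest wait $\pi/4W$ is of this order.

The usual imperfections can be bounded uniformly in the state and in $N$.
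A linear Zeeman shift along $z$ commutes with the kick, with $H_s$, and
with $\hat N_{+1}-\hat N_0$. After step (i), therefore, its fluctuations
have no effect. A relative error $\delta$ in $W$ rescales the argument of
$\chi$. We have $|\chi|\le2\|\hat N_0-N/2\|^2<D$, so the bias in $p_0$ is
at most $15/2\pi$ times the $L^1$ distance between $w_0$ and its rescaled
copy. The only singularity of $w_0$ is logarithmic, and the bias is
$O(|\delta|\ln|\delta|^{-1})$.

The atom number need not be known exactly either. Suppose that it
fluctuates around a nominal value $\bar N$. We use an upper bound on $N$
in $\varphi_k$ and in the factor $5N/U$, and use $\bar N$ in $D$ and in the
origin of $y$. The offset $U(N-\bar N)$ cancels because $(-1)^k$ has zero
mean. Odd $N$ contribute nothing to the integral of $w_0\chi$, since their
frequencies are absent from $w_0$. Each even $N$ contributes its $p_0$
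with the weight $D_N/D_{\bar N}\simeq(N/\bar N)^2$, up to an overall offset
of at most $1/D_{\bar N}$. Only the relative uncertainty of $N$ matters,
and its parity is not needed.

Other errors can be treated together. Let the state entering the readout
be within trace distance $\zeta$ of the ideal one. Even with atom loss,
$\langle y\rangle$ lies in an interval of length $3UN/2$. By
Eq.~(\ref{estimator}), the bias in $p_0$ is then at most
$15\zeta\sqrt{\Sigma_0/2}<19\zeta$. A residual quadratic Zeeman shift $q$
gives $\zeta\le|q|Nt/2$. For spin-independent one-body loss, $\zeta$ is at
most the probability of losing an atom during the wait.

We can also restore the position dependence of the coupling, which
Eq.~(\ref{model}) averages out. In a standing wave the cavity shift is
$2U\sum_i(1+m_i/2)\cos^2(k_cz_i)$, with $k_c$ the wave number. Assume that
the cloud covers many periods and does not move during a photon lifetime.
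In the SMA the positions $z_i$ are independent. The mean shift is then
unchanged, but it acquires the extra variance
$\frac{1}{2}U^2\sum_i(1+m_i/2)^2\le\frac{9}{8}U^2N$. For the singlet this
variance averages to $\frac{7}{12}U^2N$, however weak the probe. It
exceeds the variance $\frac{1}{8}U^2N\sin^2\vartheta$ by which an FM state
of inclination $\vartheta$ broadens the line \cite{zhang}. Our estimate, in
contrast, remains unbiased, and the bracket in Eq.~(\ref{main}) grows only
by $9/2N$.

As an illustration, take $N=100$ sodium atoms with
$2NW=2\pi\times18.8$~Hz, as in Ref.~\cite{evrard}. The longest wait is
$1.3$~s, comparable to the $1$~s ramp that prepared the state there. For
the cavity we take the coupling $g_0=2\pi\times15$~MHz and
$\kappa=2\pi\times1$~MHz quoted in Ref.~\cite{zhang}. A detuning
$\Delta_{ca}=2\pi\times4$~GHz gives
$U=g_0^2/2\Delta_{ca}\simeq2\pi\times28$~kHz. Then $\sqrt NU\simeq0.3\kappa$,
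so the condition of Ref.~\cite{zhang} on the line shape fails.
Nevertheless, Eq.~(\ref{main}) guarantees $\epsilon=0.1$ with
$8\times10^3$ runs. The probability that a cavity photon is scattered
spontaneously is roughly $NU\gamma/2\kappa\Delta_{ca}$, with $\gamma$ the
atomic linewidth. Here it is below $1\%$. For $NU\sim\kappa$ it is of
order $1/NC$, with $C=g_0^2/\kappa\gamma$. What we need is thus a large
collective cooperativity $NC$, rather than $C\gtrsim N$.

In summary, the mean displacement of a cavity line after a kick and a wait
determines the whole total-spin distribution of a spin-1 condensate through
the sum rule (\ref{sum rule}). The AFM ground-state population is obtained
with a number of runs and of photons independent of $N$, from a detector
whose noise may be a finite fraction of $N$. The dose scales optimally
with $N$, and no dispersive scheme can achieve this without the help of
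collisions.

Some limitations should be stated. The bounds (\ref{main}) and
(\ref{lower}) agree in their scaling with $N$, but not in their constants.
At the FM end, $S=N$, Eq.~(\ref{variance}) guarantees only
$O(N^2/\epsilon^2)$ runs. Most importantly, the condensate must obey
Eq.~(\ref{model}) without loss for a time of the order of the inverse gap.
In practice this favors the mesoscopic samples in which singlets can be
prepared at all. With many waits, Eq.~(\ref{gain}) leaves room for a total
time as short as $\ln N/NW$, up to a constant factor. We have not
constructed such a sequence.

\appendix
\section{Line strengths}\label{app lines}
Here we derive Eq.~(\ref{strength}), using the standard pair
representation of the spin eigenstates \cite{koashi,ho}. Let $Q_\mu$, with
$|\mu|\le2$, be the one-body tensor operators of rank 2, normalized so that
their single-atom matrices have unit Hilbert-Schmidt norm. Up to phases,
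$Q_2=c_{+1}^\dagger c_{-1}$ and $\hat N_0-N/3=\sqrt{2/3}\,Q_0$. By the
Wigner-Eckart theorem, the trace of $P_{J+2}Q_\mu P_JQ_\mu^\dagger P_{J+2}$
does not depend on $\mu$. The sum of these five operators is a scalar, and
hence a multiple of $P_{J+2}$. We evaluate it in the state
$|J+2,J+2\rangle$, where only $\mu=2$ contributes. This gives
\begin{equation}\label{we}
 L_J=\frac{2}{3}\cdot\frac{2J+5}{5}\,
 |\langle J+2,J+2|Q_2|J,J\rangle|^2 .
\end{equation}

Let $A^\dagger=c_0^{\dagger2}-2c_{+1}^\dagger c_{-1}^\dagger$ create a
singlet pair. For $N=J+2n$, the state $|J,J\rangle$ is proportional to
\begin{equation}
 |J;n)=(c_{+1}^\dagger)^J(A^\dagger)^n|\mathrm{vac}\rangle .
\end{equation}
From $[A,A^\dagger]=4\sum_m\hat N_m+6$ and $A|J;0)=0$ we get
$A|J;n)=2n(2n+2J+1)|J;n-1)$, and therefore
\begin{equation}
 (J;n|J;n)=J!\prod_{i=1}^n2i(2i+2J+1).
\end{equation}
Since $[c_{-1},A^\dagger]=-2c_{+1}^\dagger$, we also have
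$Q_2|J;n)=-2n|J+2;n-1)$. The squared matrix element in Eq.~(\ref{we}) is
thus $4n^2$ times the ratio of the two squared norms, namely
\begin{equation}
 \frac{(J+1)(J+2)(N-J)(N+J+3)}{(2J+3)(2J+5)}.
\end{equation}
Finally, $(J+1)(J+2)=2D_J$ and $(N-J)(N+J+3)=2(D-D_J)$, which yields
Eq.~(\ref{strength}).

\section{Lower bound on the number of runs}\label{app bound}
We combine a hybrid argument of the kind used for quantum search
\cite{bbbv} with a bound on the growth of commutators. Related bounds for
all-to-all interactions appear in Ref.~\cite{yin}.

Let $N$ be even. We compare the singlet with its image under
$b=e^{i\pi\hat N_0/N}$. In the singlet, $\hat N_0$ has variance
$L_0=4N(N+3)/45$. Let $X$ and $X'$ be two independent outcomes of
$\hat N_0$ in this state. Using $\cos x\le1-2x^2/\pi^2$ for $|x|\le\pi$, we
find that the kicked state has
\begin{equation}
 p_0=\Big\langle\cos\frac{\pi(X-X')}{N}\Big\rangle
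 \le1-\frac{4L_0}{N^2}<\frac{2}{3}.
\end{equation}
A scheme of the stated accuracy therefore identifies each of the two
states with probability at least $9/10$. The distributions $P$ and $P'$ of
its measurement record $x$ must then satisfy
\begin{equation}\label{overlap}
 \sum_x\sqrt{P(x)P'(x)}\le2\sqrt{\frac{9}{10}\cdot\frac{1}{10}}=\frac35 .
\end{equation}

We describe the whole experiment by a pure state, including the fields
outside the cavity. Random choices and measurement results are stored in
registers, which afterwards are only read. Let $\Psi$ and $\Psi'$ be the
global states under the two hypotheses. For each condensate, let $V(t)$ be
the evolution due to the pulses and to $H_s$ alone, conditioned on the
registers. Let $B(t)$ be the product of $VbV^\dagger$ over all
condensates, and put $\Phi=B^\dagger\Psi'$. This vector initially equals
$\Psi$, and it has the same record distribution as $\Psi'$. It obeys the
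same Schr\"odinger equation as $\Psi$, except that $\hat M$ in $H_{int}$ is
replaced by $B^\dagger\hat MB$.

Write $\hat M(t)=V^\dagger\hat MV$, and suppose that
\begin{equation}\label{commutator}
 \|[\hat M(t),\hat N_0]\|\le NG
\end{equation}
for every sequence used. Then
$\|\hat M-B^\dagger\hat MB\|\le\sup\|[\hat M(t),b]\|\le\pi G$, where the
supremum is over the records. By Duhamel's formula, one run increases
$\|\Psi-\Phi\|$ by at most
\begin{equation}
 \frac{U}{2}\,\pi G\int\|a^\dagger a\Psi\|\,dt\le d\equiv
 \frac{\pi G\lambda}{2}.
\end{equation}
The left side of Eq.~(\ref{overlap}) is at least
$\mathrm{Re}\langle\Psi|\Phi\rangle=1-\|\Psi-\Phi\|^2/2$. In general we
thus have $(Rd)^2\ge4/5$, which implies $R\ge1/2G\lambda$.

If the runs share only classical records, we apply the argument to each
run separately, conditioned on the earlier records. Each run then has
overlap at least $1-d^2/2$, and the total overlap is at least $1-Rd^2/2$.
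Hence $Rd^2\ge4/5$, which implies Eq.~(\ref{lower}).

It remains to prove Eq.~(\ref{commutator}). The value $G=N$ is always
allowed, since $\|\hat M\|=N$ and $\|\hat N_0-N/2\|=N/2$. For the other
value, collect the eight Hermitian one-body generators of $SU(3)$ in a
column $\mathbf T$. We normalize their single-atom matrices by
$\mathrm{tr}(t_\alpha t_\beta)=2\delta_{\alpha\beta}$ and take the first
three to be $S_x,S_y,S_z$. We regard $\mathbf T$ as a map from the spin
Hilbert space into eight copies of it. The Casimir operator gives
$\|\mathbf T\|^2=4N(N+3)/3\le4N^2$.

Define $\mathbf Y(t)=[\mathbf T(t),\hat N_0]$, with $\mathbf T(t)$ in the
Heisenberg picture and $\hat N_0$ fixed. One of its components is
$[\hat M(t),\hat N_0]$. In the Gell-Mann basis, only four generators fail to
commute with $\hat N_0$, and each commutator has norm $N$. Thus
$\|\mathbf Y(0)\|\le2N$. A pulse multiplies $\mathbf T$ by an orthogonal
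$8\times8$ matrix and leaves $\|\mathbf Y\|$ unchanged.

For a wait, write $[S_i,\mathbf T]=\ell_i\mathbf T$. The $8\times8$
matrices $\ell_i$ are Hermitian, and have norm $2$ because the generators
carry spin $1$ or $2$. The Heisenberg equation becomes
\begin{equation}
 \dot{\mathbf T}=iWK\mathbf T,\qquad
 K=\sum_{i=x,y,z}(2S_i\ell_i-\ell_i^2).
\end{equation}
The operator $K$ is Hermitian and is constant during the wait. So the wait
replaces $\mathbf T$ by $e^{iWKt_j}\mathbf T$, and $\mathbf Y$ by
\begin{equation}
 e^{iWKt_j}\mathbf Y+[e^{iWKt_j},\hat N_0]\,\mathbf T .
\end{equation}
The commutators $[S_i,\hat N_0]$ are components of $\mathbf Y$, whence
$\|[K,\hat N_0]\|\le12\|\mathbf Y\|$. The second term above is therefore at
most $24N|W|t_j\|\mathbf Y\|$ in norm. Each wait multiplies
$\|\mathbf Y\|$ by at most $1+24N|W|t_j$, which proves
Eq.~(\ref{commutator}) with the $G$ of Eq.~(\ref{gain}). If all pulses are
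rotations, $\hat M(t)$ remains a component of $\mathbf S$, and the initial
bound $2N$ holds at all times.

\begin{thebibliography}{99}
\bibitem{other} Any unbiased readout of $M$ with noise variance $\sigma^2$
can replace the cavity. One then substitutes $\sigma^2$ for
$8\kappa^2/U^2$ in Eqs.~(\ref{variance}) and (\ref{main}).
\end{thebibliography}

\end{document}
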